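# Finite-Volume Non-extensive QCD Phase Transition with the Colorlessness Condition and a Chemical Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent study of the Tsallis bag model in a finite volume found that the deconfinement temperature falls as the parameter $q$ grows. It omitted the colorlessness condition and the chemical potential $\mu$. We include both and treat the transition analytically for $1\le q<4/3$, the whole range $q\geq1$ in which the model converges. At $\mu=0$ we prove that the transition point is unique at every volume and decreases strictly with the volume. It also decreases strictly with $q$ for all $V\ge13\ \mathrm{fm}^3$. For any $\mu/T$ we derive its shift from the bulk value $T_c$, with error estimates uniform in $q$. The leading term is $(3T_c^2/4BV)\ln(BV/T_c)$, where $B$ is the bag constant. The logarithm is present in the Boltzmann-Gibbs limit too, where it accounts for the shift exponents between 0.83 and 0.88 found in earlier numerical fits. We also obtain the scaling forms of the thermal response functions. Their peaks are asymptotically three times higher than without the colorlessness condition.

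## 1. INTRODUCTION

Quantum Chromodynamics (QCD) predicts that a hot Hadronic Gas (HG) turns into a Partonic Plasma (PP). In a nuclear collision this happens in a small volume, so the transition is rounded by fluctuations. The plasma as a whole must also be a color singlet. The projection that enforces this colorlessness condition is due to Redlich and Turko [1]. Elze, Greiner and Rafelski applied it to the bag model, where it suppresses the partition function of a large plasma by a factor proportional to $(VT^3)^{-4}$ [2].

Spieles, Stöcker and Greiner combined these effects in the Phase Coexistence Model (PCM). They found numerically a two-humped distribution of the hadronic volume fraction and an upward shift of the transition temperature [3]; see also [4]. Ladrem and Ait-El-Djoudi evaluated the exact projection numerically and fitted the shift to a power of $1/V$ [5]. Their four fits gave the exponents $0.876\pm0.041$, $0.883\pm0.043$, $0.830\pm0.013$ and $0.857\pm0.006$. The theory of first-order transitions gives the exponent one [6,7], and the difference was tentatively ascribed in [5] to the difficulty of locating sharp peaks. The same model was later studied through cumulants [8]. In spin systems, it is known that a size-dependent degeneracy can change the law of the shift [9].

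These works use Boltzmann-Gibbs (BG) statistics. Tsallis Statistics (TS) [10] was applied to deconfinement in bulk matter in [11,12]. The convergence condition $q<4/3$ and closed forms for massless Tsallis gases are given in [13,14].

Ahmed and Zainuddin introduced TS into the PCM [15]. For several values of $q$ they found a transition temperature that falls with $q$ and does not depend on the volume. They left the colorlessness condition and the chemical potential for future work. Their subsequent paper [16] uses a different entropy ansatz and locates the transition by pressure balance, again at $\mu=0$.

In this work, we add both missing ingredients to the model of [15]. Let $T_c$ be the bulk transition temperature, let $T_0$ be the temperature at which the mean hadronic fraction is $1/2$, and put $\Lambda=BV/T_c$. We establish three results.

- For every $\mu/T$, $T_c$ decreases strictly on $1\le q<4/3$ and vanishes as $(4-3q)^{1/4}$.
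- At $\mu=0$ and for every $V$, the point $T_0$ is unique, exceeds $T_c$ and decreases strictly with $V$. It decreases strictly with $q$ whenever $\Lambda\ge7$.
- For every $\mu/T$, and uniformly in $q$ as $\Lambda\to\infty$,

$$
T_0-T_c=\frac{T_c^2}{4BV}\left[3\ln\Lambda+\ln\ln\Lambda+\ln\frac{3K}{C}+O\!\left(\frac{\ln\ln\Lambda}{\ln\Lambda}\right)\right].\tag{1}
$$

The constants $C$ and $K$ are given in Eqs. (20) and (21). Eq. (33) sums all the logarithmic corrections. To our knowledge, Eq. (1) is new even for $q=1$.

## 2. Methodology

### 2.1. Boltzmann-Gibbs statistics and the color projection

Consider a level with Boltzmann factor $e^{-L}$, and let $\alpha=1$ for fermions and $\alpha=-1$ for bosons. The level contributes $\alpha\ln(1+\alpha e^{-L})$ to $\ln Z$. For a color multiplet in the representation $\mathcal R$, the singlet projection replaces the contribution of the multiplet by $\alpha\ln\det(1+\alpha e^{-L}\mathcal R(U))$. The resulting $Z$ is then averaged over $U\in SU(3)$ [1,2].

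We write the eigenvalues of $U$ as $e^{i\theta_j}$, with $\theta_1,\theta_2\in[-\pi,\pi]$ and $\theta_3=-\theta_1-\theta_2$. We set $\theta_{ij}=\theta_i-\theta_j$ and $|\theta|^2=\sum_j\theta_j^2$, so that $\sum_{i<j}\theta_{ij}^2=3|\theta|^2$. The normalized Haar measure is

$$
dU=\frac1{24\pi^2}\prod_{i<j}4\sin^2\frac{\theta_{ij}}2\;d\theta_1d\theta_2 .\tag{2}
$$

We shall use the Gaussian integral

$$
\frac1{24\pi^2}\int_{\mathbb R^2}\prod_{i<j}\theta_{ij}^2\;e^{-\gamma|\theta|^2/2}\,d\theta_1d\theta_2=\frac1{\sqrt3\,\pi\gamma^4},\qquad \operatorname{Re}\gamma>0.\tag{3}
$$

It follows from Mehta's integral $\int_{\mathbb R^3}\prod_{i<j}\theta_{ij}^2\,e^{-|\theta|^2/2}d^3\theta=12(2\pi)^{3/2}$, since the area element of the plane $\sum_j\theta_j=0$ is $\sqrt3\,d\theta_1d\theta_2$.

### 2.2. Tsallis statistics

We use the Tsallis distributions of [14,15]. With $x=p/T$ and $m=\mu/T$, one massless degree of freedom has $\ln Z=VT^3I_\alpha(m)$, where

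$$
I_\alpha(m)=\frac1{6\pi^2}\int_0^\infty\frac{x^3\,dx}{e^{L(x)}+\alpha},\qquad e^{L(x)}=\big[1+(q-1)(x-m)\big]_+^{q/(q-1)}.\tag{4}
$$

The positive part $[\,\cdot\,]_+$ is the Tsallis cut-off. Bosons always have $m=0$. We write $I_B=I_{-1}(0)$ and $I_F(m)=I_1(m)$.

It is convenient to integrate over $L$. Put $\kappa=1-1/q$. Then $x=m+\xi(L)$, and we define

$$
\xi(L)=(1-\kappa)\int_0^Le^{\kappa r}dr,\qquad \Psi_m(L)=\frac{[m+\xi(L)]_+^4}{24\pi^2}.\tag{5}
$$

Integration by parts gives

$$
I_\alpha(m)=\int\frac{\Psi_m(L)\,e^{-L}}{(1+\alpha e^{-L})^2}\,dL=\Psi_m(-\infty)+\int\Psi_m''(L)\,\alpha\ln(1+\alpha e^{-L})\,dL.\tag{6}
$$

The integrals run over $\mathbb R$ for fermions and over $L>0$ for bosons. They converge exactly when $4\kappa<1$, that is, when $q<4/3$.

The function $\Psi_m$ is convex. Eq. (6) therefore represents the Tsallis gas as a gas of ordinary levels with the non-negative density $VT^3\Psi_m''(L)$. The constant $\Psi_m(-\infty)$ comes from completely filled levels, which carry no color. We define the colorless Tsallis plasma by applying the projection of Section 2.1 to this representation. At $q=1$ this is the usual projection.

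At $m=0$ a beta integral gives

$$
\int_0^\infty\Psi_0''\,e^{-sL}dL=\frac{s\,c_s}{\pi^2},\qquad c_s=\prod_{j=1}^4\frac1{sq-j(q-1)}\le\frac{c_1}{s^4}\qquad(s=1,2,\dots).\tag{7}
$$

In particular $c_1^{-1}=(2-q)(3-2q)(4-3q)$. We recover the series of [14], namely $\pi^2I_B=\sum_sc_s$ and $\pi^2I_F(0)=\sum_s(-1)^{s+1}c_s$.

The occupation numbers are not monotonic in $q$, but the integrals $I_\alpha$ are. To see this, differentiate the first form in Eq. (6):

$$
6\pi^2\,\partial_\kappa I_\alpha=\int J(L)\,\zeta(L)\,e^{-L}dL,\qquad J=\frac{[m+\xi]_+^3}{(1+\alpha e^{-L})^2},\qquad \zeta=\int_0^L\big((1-\kappa)r-1\big)e^{\kappa r}dr .
$$

For $L<0$ we have $\zeta>0$, so this region contributes a non-negative amount. For $L>0$, $\zeta$ changes sign once, from negative to positive, at some point $L_1$. Moreover,

$$
\int_0^\infty\zeta\, e^{-L}dL=\int_0^\infty\big((1-\kappa)r-1\big)e^{-(1-\kappa)r}dr=0 .
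$$

The function $J$ is non-decreasing and unbounded. For bosons this holds because $\xi$, $\xi/L$ and $L/(1-e^{-L})$ are all non-decreasing. The region $L>0$ thus contributes $\int_0^\infty[J-J(L_1)]\,\zeta e^{-L}dL>0$. Hence

$$
\partial_qI_B>0,\qquad\partial_qI_F(m)>0\quad\text{for all real }m.\tag{8}
$$

## 3. Colorless Tsallis Partition Function of the system

As in [15], massless pions occupy the volume $hV$. Gluons and two massless quark flavors occupy the volume $fV$, where $f=1-h$. The pion pressure is $a_\pi T^4$ and the bulk plasma pressure is $(a_\pi+A)T^4-B$, with

$$
a_\pi=3I_B,\qquad A=13I_B+12\,[I_F(m)+I_F(-m)].\tag{9}
$$

We vary $T$ at fixed $m$, so each value of $m$ gives one point of the phase boundary. The bulk transition is at

$$
T_c=(B/A)^{1/4}.\tag{10}
$$

By Eq. (8), **$T_c$ decreases strictly with $q$ for every $\mu/T$.**

For $B^{1/4}=145$ MeV and $\mu=0$, the series above give $T_c\approx104.3$, $98.0$ and $78.9$ MeV at $q=1$, $1.04$ and $1.15$. These values agree with Table 1 of [15] to within 0.2 MeV. The entries of that table at $q=1.80$ and $1.93$ lie where the integral (4) diverges, so they are not transition points of the model.

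The projection multiplies the plasma partition function by $\int dU\,e^{-fVT^3W(U)}$, where

$$
W(U)=\frac4{\pi^2}\sum_{s\ge1}c_s\sum_{i<j}(1-\cos s\theta_{ij})+4\int\Big[\Psi_m''\,\omega_L(U)+\Psi_{-m}''\,\omega_L(U^\dagger)\Big]dL .\tag{11}
$$

The first term comes from the gluons and has been expanded with Eq. (7). In the second term, $\omega_L=-\ln[\det(1+e^{-L}U)/(1+e^{-L})^3]$, taken on the branch that is continuous on $SU(3)$ and vanishes at $U=1$. With $n_L=1/(e^L+1)$, and using $\det U=1$, this is

$$
\omega_L(U)=-\sum_j\ln\big[1-n_L(1-e^{i\theta_j})\big],\qquad \omega_{-L}(U)=\omega_L(U^\dagger)\qquad(L>0).\tag{12}
$$

We introduce the dimensionless quantities

$$
w=\frac WA,\qquad Y=AVT^3=\Lambda\frac{T^3}{T_c^3},\qquad\tau=1-\frac{T_c^4}{T^4},\qquad\lambda=\tau Y .\tag{13}
$$

The partition function of the system and the order parameter are then

$$
Z(h)=e^{a_\pi VT^3}e^{\lambda f}\varphi(Yf),\qquad\varphi(y)=\int dU\,e^{-yw(U)},\qquad H=\frac{\int_0^1hZ\,dh}{\int_0^1Z\,dh}.\tag{14}
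$$

The model of [15] corresponds to $\varphi\equiv1$ and $m=0$.

For $m\neq0$ the function $w$ is complex. Since $w(U^\dagger)=\overline{w(U)}$, the factor $\varphi(y)$ is still real for real $y$. We do not assume that it is positive.

### 3.1. Estimates uniform in $q$

From now on $m$ ranges over an arbitrary fixed bounded interval. All constants, including those implied by $O(\cdot)$, are independent of $q\in[1,4/3)$ and of $m$ in this interval.

Let $\nu(L)$ be either $n_L(1-n_L)$ or $-\frac12\ln|1-2n_L|$. Both functions are positive and integrable, and both equal $e^{-L}+O(e^{-2L})$ at large $L$. The integrals $\int\Psi_m\nu\,dL$ and $\int\Psi_m''\nu\,dL$ are positive, and they are continuous in $(q,m)$ by dominated convergence.

To control them near $q=4/3$, note that $\Psi_m$ and $\Psi_m''$ are bounded for $L\le0$. For $L>0$ and $\kappa\ge1/8$,

$$
\Psi_m=\frac{e^{4\kappa L}}{24\pi^2(q-1)^4}+O(e^{3\kappa L}),\qquad\Psi_m''=\frac{(4\kappa)^2e^{4\kappa L}}{24\pi^2(q-1)^4}+O(e^{3\kappa L}).
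$$

Each integral therefore equals $c_1/\pi^2+O(1)$ as $q\to4/3$. It follows that these integrals, and also $A$, lie between two positive multiples of $c_1$ over the whole range of $q$. It also follows that $A=37c_1/\pi^2+O(1)$, so that

$$
T_c^4=\frac{2\pi^2B}{333}\,(4-3q)\,\big[1+O(4-3q)\big].\tag{15}
$$

Now we estimate $W$. Taking the real part of Eq. (12) gives

$$
\operatorname{Re}\omega_L=-\frac12\sum_j\ln\Big[1-4n_L(1-n_L)\sin^2\frac{\theta_j}2\Big]\ge\frac2{3\pi^2}\,n_L(1-n_L)|\theta|^2 .\tag{16}
$$

Here we used $\sin^2(\theta_j/2)\ge\theta_j^2/\pi^2$ for $j=1,2$, and $|\theta|^2\le3(\theta_1^2+\theta_2^2)$.

The power series of the logarithm gives $|\omega_L|\le-3\ln|1-2n_L|$ for all $U$. For $|\theta|\le1$ it also gives

$$
\omega_L=n_L(1-n_L)\big[\tfrac12|\theta|^2+O(|\theta|^3)\big],\tag{17}
$$

because the linear term is proportional to $\sum_j\theta_j=0$.

The gluon term in Eq. (11) is non-negative. It differs from its quadratic part by at most a constant times $c_1\sum_ss^{-4}\min(s^2|\theta|^2,s^4|\theta|^4)$, which is $O(c_1|\theta|^3)$. The quadratic part of $W$ is thus $D|\theta|^2$, with

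$$
D=\frac6{\pi^2}\sum_ss^2c_s+2\int(\Psi_m''+\Psi_{-m}'')\,n_L(1-n_L)\,dL .\tag{18}
$$

At $q=1$ this gives $D=4/3+m^2/\pi^2$. Dividing these estimates by $A$, we obtain positive constants $b_1,b_2,b_3$ such that, on the whole group,

$$
\operatorname{Re}w\ge b_1|\theta|^2,\qquad|w|\le b_2|\theta|^2,\qquad\Big|w-\frac DA|\theta|^2\Big|\le b_3|\theta|^3 .\tag{19}
$$

### 3.2. The color factor

By Eq. (19), there is a fixed sector $|\arg y|\le\eta$ in which $\operatorname{Re}(yw)\ge b_1|y||\theta|^2/2$. The Haar density is $O(|\theta|^6)$, so $\varphi(y)=O((1+|y|)^{-4})$ in this sector.

For large $|y|$, replacing $w$ by $(D/A)|\theta|^2$ changes the exponential by at most $b_3|y||\theta|^3e^{-b_1|y||\theta|^2/2}$. This changes $\varphi$ by $O(|y|^{-9/2})$. Replacing the sines in Eq. (2) by their arguments and extending the integral to $\mathbb R^2$ costs a further $O(|y|^{-5})$. Eq. (3) then gives

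$$
\varphi(y)=\frac C{y^4}\big[1+O(|y|^{-1/2})\big],\qquad C=\frac1{\sqrt3\,\pi}\Big(\frac A{2D}\Big)^4 .\tag{20}
$$

This is the Tsallis form of the saddle-point factor of [2].

We also need the integral of $\varphi$, which is dominated by small plasma volumes. Along any ray in the sector, Fubini's theorem gives

$$
\int_0^\infty\varphi(y)\,dy=K,\qquad K=A\int\frac{dU}{W(U)} .\tag{21}
$$

The number $K$ is real. Eq. (19) gives $b_1/(b_2^2|\theta|^2)\le\operatorname{Re}(1/w)\le1/(b_1|\theta|^2)$. Hence $K$, like $C$, lies between two positive constants.

## 4. Finite Size QCD Thermodynamics and Equation Of State

As in [15], the transition point $T_0$ is defined by $H=1/2$.

### 4.1. The Transition Point at Zero Chemical Potential

At $m=0$ the function $w$ is real, non-negative and non-constant. Therefore

$$
g(y)=e^{\tau y}\varphi(y)=\int dU\,e^{y(\tau-w)}
$$

is positive and strictly convex, with $g(0)=1$. The sign of $1/2-H$ is that of

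$$
F(Y,\tau)=\int_0^Y(2y-Y)\,g(y)\,dy .\tag{22}
$$

**Uniqueness and dependence on the volume.** Both $F$ and $\partial_YF$ vanish at $Y=0$, and $\partial_Y^2F=Yg'(Y)$. Since $g'$ is strictly increasing, $\partial_Y^2F$ can change sign only from negative to positive. If $\partial_YF\le0$ at some $Y>0$, then $\partial_YF<0$ on $(0,Y)$, and so $F<0$ at $Y$. At every zero of $F$ we therefore have

$$
\partial_YF>0,\qquad\partial_\tau F=\frac12\int_0^Y(2y-Y)^2g\,dy>0 .\tag{23}
$$

Both $Y$ and $\tau$ increase with $T$, so $dF/dT>0$ at every zero. Hence there is at most one zero. For $T\le T_c$, $g$ is decreasing and $F<0$. Finally, $V$ enters only through $Y$. Once existence is shown, we thus have for every volume

$$
\boxed{\,T_0>T_c,\qquad\partial T_0/\partial V<0\,}\tag{24}
$$

**Existence and an upper bound.** With $z_s=\operatorname{Tr}U^s$, Eq. (11) becomes

$$
\pi^2W=\sum_sc_s\Big[2(9-|z_s|^2)+8(-1)^{s+1}(3-\operatorname{Re}z_s)\Big].\tag{25}
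$$

We drop the negative terms and use $9-|z_s|^2\le3s^2|\theta|^2$, $3-\operatorname{Re}z_s\le s^2|\theta|^2/2$ and $c_s\le c_1/s^4$. This gives $W\le\frac32c_1|\theta|^2$. Since the $c_s$ decrease with $s$,

$$
\pi^2A=37\sum_{s\ \rm odd}c_s-11\sum_{s\ \rm even}c_s\ge37c_1-11c_2>36.3\,c_1 .\tag{26}
$$

Thus $w\le\frac5{12}|\theta|^2$.

For $|\theta|\le2$, the inequality $4\sin^2(t/2)\ge t^2(1-t^2/12)$ bounds the product in Eq. (2) from below by $(1-|\theta|^2/4)\prod\theta_{ij}^2$. This expression is non-positive for $|\theta|>2$, so integrating it over the whole plane still gives a lower bound. Eq. (3) and its derivative in $\gamma$ yield

$$
\varphi(y)\ge\frac{1-2/\gamma}{\sqrt3\,\pi\gamma^4},\qquad\gamma=\frac{5y}6 .
$$

In particular $\varphi(14)>e^{-11.8}$.

If $T\ge1.6\,T_c$, then $14\tau>11.8$, and so $g(14)>1$. If also $Y\ge28$, convexity gives $g(Y/2)>g(0)$. Then $g(y)-g(Y/2)$ has the sign of $2y-Y$, and $F>0$. Hence $T_0$ exists for every $V$, and

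$$
T_0<T_c\max\big\{1.6,\ (28/\Lambda)^{1/3}\big\}.\tag{27}
$$

**Dependence on $q$.** Eq. (8) does not settle this question, because a larger $q$ also changes the color suppression. Put $v=f-\frac12$. By Eqs. (25) and (26),

$$
\mathcal F\equiv\frac F{2Y^2}=\int_0^1df\,v\int dU\,e^{fVT^3Q(U)},\qquad Q=\frac1{\pi^2}\sum_sc_sX_s-\frac B{T^4}.
$$

Here $X_s=2|z_s|^2-5+8(-1)^{s+1}\operatorname{Re}z_s$, so $|X_s|\le37$.

Let $\ell_s=\partial_q\ln c_s$. From Eq. (7),

$$
\ell_s=\sum_{j=1}^4\frac{t_j}{1-(q-1)t_j},\qquad t_j=\frac js-1 .
$$

Each term increases with $t_j$ and is at least $t_j$. Hence $10/s-4\le\ell_s\le\ell_1$, and $\ell_1\ge6$. At fixed $T$ we can write

$$
\partial_qQ=\ell_1\Big(Q+\frac B{T^4}-R\Big),\qquad R=\frac1{\pi^2}\sum_{s\ge2}c_s\Big(1-\frac{\ell_s}{\ell_1}\Big)X_s .
$$

The factor $1-\ell_s/\ell_1$ lies in $[0,1]$ for $s=2$ and in $[0,5/3]$ for $s\ge3$. Therefore

$$
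\pi^2|R|\le37c_1\Big(\frac1{16}+\frac53\sum_{s\ge3}s^{-4}\Big)<3.55\,c_1 .\tag{28}
$$

Now set $T=T_0$, so that $\int_0^1v\,g(Yf)\,df=0$. Then $M_2=\int_0^1v^2g\,df$ also equals $\int_0^1fv\,g\,df$. To bound $\int_0^1f|v|\,g\,df$, consider

$$
\psi=\tfrac32v^2-f|v|+\tfrac38v=\begin{cases}\frac12v\,(v-\frac14),&v\ge0,\\[2pt]\frac52v\,(v+\frac7{20}),&v\le0.\end{cases}
$$

Direct integration gives $\int_0^1\psi\,df=\int_0^1v\psi\,df=0$. We may thus subtract from $g$ its chord through the points $v=-7/20$ and $v=1/4$ without changing $\int\psi g\,df$. By convexity, the difference is non-positive between these points and non-negative outside them, just as $\psi$ is. Hence $\int\psi g\,df\ge0$, which means $\int_0^1f|v|\,g\,df\le\frac32M_2$.

Differentiating $\mathcal F$ now gives

$$
\frac{\partial_q\mathcal F}{\ell_1}\ge V\partial_V\mathcal F+VT_0^3M_2\Big(\frac B{T_0^4}-\frac32\max_U|R|\Big).
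$$

The first term is positive by Eq. (23). For $\Lambda\ge7$, Eq. (27) gives $T_0<1.6\,T_c$. Eq. (26) then gives $\pi^2B/T_0^4>5.5\,c_1$, while Eq. (28) gives $\frac32\pi^2|R|<5.4\,c_1$. So $\partial_q\mathcal F>0$. Since $\partial_T\mathcal F>0$ as well,

$$
\boxed{\,\partial T_0/\partial q<0\quad\text{whenever }\Lambda\ge7\,}\tag{29}
$$

For $B^{1/4}=145$ MeV and $q=1$ we have $\Lambda\approx0.551\,V/\mathrm{fm}^3$, and $\Lambda$ grows with $q$. Eq. (29) therefore holds for all $1\le q<4/3$ once $V\ge13\ \mathrm{fm}^3$. This includes every volume considered in [15].

### 4.2. The Shift of the Transition Point at Any Chemical Potential

We return to general $m$ and take $\Lambda$ large. For $\chi(f)$ equal to $1$, $1-f$ or $2f-1$, define

$$
S[\chi]=Y\int_0^1\chi(f)\,e^{\lambda f}\varphi(Yf)\,df .
$$

Then $H=S[1-f]/S[1]$, and the transition point solves $S[2f-1]=0$.

**Temperatures $T\le T_c$.** Here $\tau\le0$. We substitute $y=Yf$, replace $\chi$ by $\chi(0)$ and extend the integral to infinity. The error is at most a constant times $Y^{-1}\int_0^\infty y\,e^{-|\tau|y}|\varphi|\,dy$. Thus

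$$
S[\chi]=\chi(0)\int\frac{dU}{|\tau|+w}+O\Big(\frac1{Y(1+|\tau|)^2}\Big).
$$

By Eq. (19), the group integral is at least a positive constant times $(1+|\tau|)^{-1}$. Also $Y(1+|\tau|)=\Lambda T_c/T\ge\Lambda$. Hence $S[1]>0$ and $H=1+O(1/\Lambda)$. There is no transition point in this range.

**Temperatures $T\ge T_c$.** Here $Y\ge\Lambda$ and $\lambda\ge0$. Put

$$
P=\frac{C\,e^\lambda}{Y^3(1+\lambda)},\qquad f_1=\min\Big(\frac12,\frac1\lambda\Big).
$$

We divide the integral into three parts.

- On $[0,f_1]$ we have $\chi e^{\lambda f}=\chi(0)+O((1+\lambda)f)$. By Eq. (21) and the bound $\varphi=O((1+y)^{-4})$, this part equals $\chi(0)K+O((1+\lambda)/Y)$.
- The interval $[f_1,\frac12]$ contributes only when $\lambda>2$. Its contribution is at most a constant times $Y^{-3}\lambda^3\int_1^{\lambda/2}e^rr^{-4}dr$, which is $O(Y^{-3}e^{\lambda/2})$.
- On $[\frac12,1]$ we insert Eq. (20), with an error $O(Y^{-1/2}P)$.

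If $\lambda\le4\ln Y$, the first two errors are $O(\ln Y/Y)$. If $\lambda>4\ln Y$, their ratios to $P$ are $O((1+\lambda)^2e^{-\lambda/2})=O(1/Y)$. In both cases

$$
S[\chi]=\chi(0)K+\frac C{Y^3}\int_{1/2}^1\chi(f)\frac{e^{\lambda f}}{f^4}\,df+O\Big(\frac{K+P}{\sqrt Y}\Big).\tag{30}
$$

Integration by parts shows that the second term is $\chi(1)P+O(P/(1+\lambda))$. The quantity $P/(1+\lambda)$ is $O(1/Y)$ when $\lambda\le2\ln Y$, and $O(P/\ln Y)$ otherwise. Consequently $S[1]>0$, and

$$
S[\chi]=\chi(0)K+\chi(1)P+O\Big(\frac{K+P}{\ln\Lambda}\Big),\qquad H=\frac K{K+P}+O\Big(\frac1{\ln\Lambda}\Big).\tag{31}
$$

Thus $K$ and $P$ are the weights of the HG and of the PP.

The weight $P$ is $O(\Lambda^{-3})$ at $T_c$ and diverges as $T\to\infty$, so a transition point exists. At any such point, $P=K[1+O(1/\ln\Lambda)]$. This forces $\lambda=O(\ln Y)$. Hence $\tau=\lambda/Y=O(\ln\Lambda/\Lambda)$ and $Y=\Lambda+O(\ln\Lambda)$.

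Let $\lambda_*$ be the unique solution of

$$
E(\lambda_*)=\frac KC\,\Lambda^3,\qquad E(\lambda)=\int_{1/2}^1(2f-1)\frac{e^{\lambda f}}{f^4}\,df ,\tag{32}
$$

and let $\lambda_0$ be the value of $\lambda$ at a transition point. Eq. (30) with $\chi=2f-1$ gives $E(\lambda_0)=E(\lambda_*)[1+O(\Lambda^{-1/2})]$. Since $E'/E\ge1/2$, we obtain $\lambda_0=\lambda_*+O(\Lambda^{-1/2})$.

By Eq. (13), $\lambda/\Lambda=4(T/T_c-1)+O((T/T_c-1)^2)$. Therefore

$$
\boxed{\,T_0=T_c+\frac{T_c^2}{4BV}\Big[\lambda_*+O(\Lambda^{-1/2})\Big]\,}\tag{33}
$$

Finally, $E(\lambda)=\lambda^{-1}e^\lambda[1+O(1/\lambda)]$, so Eq. (32) reads

$$
\lambda_*=3\ln\Lambda+\ln\lambda_*+\ln(K/C)+O(1/\lambda_*).
$$

One iteration gives Eq. (1). The uniqueness of $T_0$ at large $\Lambda$ is shown in Section 4.3.

The coefficient 3 has a simple origin. The eight color generators suppress the pure plasma by $\Lambda^{-4}$. They also restrict the hadronic peak to a range of $f$ of width $\Lambda^{-1}$. The factor $e^\lambda/\lambda$ must make up the ratio $\Lambda^3$, whatever the values of $q$ and $\mu/T$.

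A power-law fit to the leading term $\ln\Lambda/\Lambda$ measures the local exponent $1-1/\ln\Lambda$. At $q=1$ and $\mu=0$, this exponent is $0.84$ for $V=900\ \mathrm{fm}^3$ and $0.87$ for $V=4000\ \mathrm{fm}^3$, two of the volumes used in [5]. The exponents fitted there, between 0.83 and 0.88, are thus of the size that the logarithm predicts.

### 4.3. Thermal Response Functions

Near a transition point we use the scaling variable

$$
u=\frac{4BV}{T_c^2}\,(T-T_0).\tag{34}
$$

Let $u$ range over a fixed complex disc, with $m$ fixed. Then $\lambda=\lambda_0+u+O(\ln\Lambda/\Lambda)$, and $Y$ changes by $O(1)$. In particular, $Y$ stays in the sector of Section 3.2. The three estimates leading to Eq. (30) hold there too, with moduli in the error terms. Since $P=Ke^u[1+O(1/\ln\Lambda)]$, we find

$$
S[1]=K(1+e^u)+O(1/\ln\Lambda),\qquad S[1-f]=K+O(1/\ln\Lambda).\tag{35}
$$

These functions are analytic in $u$. By Cauchy's estimates, Eq. (35) can be differentiated any fixed number of times with the same order of error.

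For bounded real $u$, the order parameter and the thermal susceptibility are therefore

$$
H=\frac1{1+e^u}+O\Big(\frac1{\ln\Lambda}\Big),\qquad-\frac{\partial H}{\partial T}=\frac{BV}{T_c^2}\Big[\operatorname{sech}^2\frac u2+O\Big(\frac1{\ln\Lambda}\Big)\Big].\tag{36}
$$

By Eq. (33), any two transition points differ by $O(\Lambda^{-1/2})$ in $u$. Eq. (36) shows that $H$ is strictly decreasing on that scale. Hence **$T_0$ is unique for large $\Lambda$ at every $\mu/T$.**

Eq. (36) also derives the form $H=\frac12\{1-\tanh[(T-T_0)/\Gamma]\}$, which was used as a fitting function in [5]. It fixes the width as $\Gamma=T_c^2/(2BV)$.

The energy density is $\varepsilon=(T^2/V)\,\partial_T\ln\int Z\,dh$, with the derivative taken at fixed $m$. Since $\int Z\,dh=e^{a_\pi VT^3}S[1]/Y$, Eq. (35) gives

$$
\varepsilon=3a_\pi T_c^4+\frac{4B}{1+e^{-u}}+O\Big(\frac B{\ln\Lambda}\Big),\qquad\frac{\partial\varepsilon}{\partial T}=\frac{4B^2V}{T_c^2}\Big[\operatorname{sech}^2\frac u2+O\Big(\frac1{\ln\Lambda}\Big)\Big].\tag{37}
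$$

The peaks in Eqs. (36) and (37) lie at $u=O(1/\ln\Lambda)$. Their positions therefore also obey Eq. (1).

The pressure is $p=T\partial_V\ln\int Z\,dh$. Apart from the bag term, $Z(h)$ depends on $V$ and $T$ only through $VT^3$. The relation $\varepsilon-3p=4B(1-H)$ of [15] thus remains exact, and it completes the Equation of State.

Without the colorlessness condition, $H=1/\lambda-1/(e^\lambda-1)$ [15]. Its slope at $\lambda=0$ is $-1/12$, whereas Eq. (36) has slope $-1/4$ at $u=0$. Table 1 compares the two cases.

| Quantity | Without colorlessness | With colorlessness |
|---|---|---|
| $T_0-T_c$ | $0$ | $\dfrac{3T_c^2}{4BV}\ln\dfrac{BV}{T_c}$ |
| $H$ | $\dfrac1u-\dfrac1{e^u-1}$ | $\dfrac1{1+e^u}$ |
| Peak of $-\partial H/\partial T$ | $BV/(3T_c^2)$ | $BV/T_c^2$ |
| Peak of $\partial\varepsilon/\partial T$ | $4B^2V/(3T_c^2)$ | $4B^2V/T_c^2$ |

*Table 1. Leading behavior at large $\Lambda$. The parameters $q$ and $\mu/T$ enter only through $T_c$.*

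All these estimates are uniform in $q$. By Eq. (15), $\Lambda$ grows as $V(4-3q)^{-1/4}$ when $q\to4/3$. Eqs. (1) and (33)–(37) therefore also become asymptotically exact in this limit at any fixed volume. The relative width $\Gamma/T_c=1/(2\Lambda)$ decreases with both $q$ and $V$. This makes precise the similarity between non-extensive and finite-size effects noted in [15].

## 5. Conclusion

We have extended the finite-volume Tsallis bag model to a colorless plasma with a chemical potential. The fall of the transition temperature with $q$, observed in [15] at a few parameter values, holds in bulk for all $1\le q<4/3$ and all $\mu/T$. At $\mu=0$ it survives the exact color projection for every $V\ge13\ \mathrm{fm}^3$. The projection moves the transition upward by an amount of order $\ln V/V$, given by Eqs. (1) and (33). It also makes the order parameter logistic and triples the peaks of the response functions at large volume. The logarithm explains why earlier fits in the BG case returned shift exponents below one.

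These results concern the PCM with massless particles and the Tsallis distributions of Eq. (4). As in [5,15], surface and curvature energies are omitted, and including them would add further finite-size shifts. At $\mu\ne0$ our finite-volume statements are asymptotic in $\Lambda$, because the convexity argument of Section 4.1 requires a real color weight.
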